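# Hölder regularity for nonlocal parabolic equations from one differential inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli, Chan and Vasseur proved that solutions of nonlocal parabolic equations with measurable symmetric kernels and $L^2$ data become bounded and Hölder continuous. They deduced the existence of classical solutions for a class of nonlinear equations. We give a short proof of both results. The solution is truncated at a level that moves according to an ordinary differential equation. One weighted energy estimate then gives an inequality $\Phi'\le-\kappa\Phi$, from which boundedness and Hölder continuity follow together. The proof uses no iteration and no Sobolev inequality.

## 1. Results and background

Fix $N\ge1$ and $0<s<2$. Let $K(t,x,y)$ be measurable and symmetric in $x,y$, and suppose that for some $0<\lambda\le\Lambda$,

$$
\lambda\,\mathbf 1_{\{|x-y|\le3\}}\,|x-y|^{-N-s}\le K(t,x,y)\le\Lambda\,|x-y|^{-N-s}.\tag{1}
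$$

We study

$$
\partial_tw(t,x)=\int_{\mathbb R^N}\big(w(t,y)-w(t,x)\big)K(t,x,y)\,dy.\tag{2}
$$

Write $H=H^{s/2}(\mathbb R^N)$ and

$$
\delta f=f(y)-f(x),\qquad \mathcal E_k(f,g)=\frac12\iint \delta f\,\delta g\;k(x,y)\,dx\,dy .
$$

A *weak solution* of (2) is a function $w\in C([0,\infty);L^2)\cap L^2_{\rm loc}((0,\infty);H)$ such that $\frac d{dt}\int w\zeta=-\mathcal E_{K(t)}(w,\zeta)$ in distributions for every $\zeta\in C_c^\infty(\mathbb R^N)$. As usual, it follows that $\partial_tw\in L^2_{\rm loc}((0,\infty);H^*)$, that every $\zeta\in H$ is an admissible test function, and that $\|w(t)\|_2$ is nonincreasing.

The following are Theorems 2.2 and 2.1 of [CCV].

**Theorem 1.** *There are $\alpha\in(0,1)$ and $C$, depending only on $N,s,\lambda,\Lambda$, with the following property. Let $w$ be a weak solution of (2), let $t_*>0$, and put $L=\min(1,t_*^{1/s})$. Then $w$ has a continuous representative for $t>0$, and for all $t,t'>t_*$ and $x,x'\in\mathbb R^N$,*

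$$
|w(t,x)|\le CL^{-N/2}\|w(0)\|_2,
$$

$$
|w(t,x)-w(t',x')|\le CL^{-N/2-\alpha}\|w(0)\|_2\,\big(|x-x'|+|t-t'|^{1/s}\big)^\alpha .
$$

**Theorem 2.** *Let $\phi\in C^2(\mathbb R)$ be even, with $\phi(0)=0$ and with $\phi''$ bounded between two positive constants. Let $J$ be even and measurable, and suppose that $J(y-x)$ satisfies (1). For every $\theta_0\in H^1(\mathbb R^N)$ there is a global classical solution $\theta\in C([0,\infty);L^2)$ of*

$$
\partial_t\theta(t,x)=\mathrm{p.v.}\!\int\phi'\big(\theta(t,y)-\theta(t,x)\big)J(y-x)\,dy,\qquad\theta(0)=\theta_0.\tag{3}
$$

*More precisely, $\theta$, $\nabla\theta$ and $\partial_t\theta$ are bounded and Hölder continuous on $(t_*,\infty)\times\mathbb R^N$ for every $t_*>0$, and (3) holds at every point with $t>0$.*

As in [CCV], the order $s$ is fixed and the constants depend on it (see Section 4). We have therefore absorbed their factor $1-s/2$ into $\lambda$ and $\Lambda$.

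### Previous proofs

The proof in [CCV] follows De Giorgi. It uses a nonlinear iteration over levels based on the Sobolev inequality, an intermediate-value lemma, a second iteration over levels, and an induction over scales. Related earlier estimates are due to Komatsu [Ko], to Bass and Levin [BL] and Chen and Kumagai [CK] for time-independent kernels, and to Kassmann [Ka] in the elliptic case.

Felsinger and Kassmann [FK] used Moser iteration, logarithmic estimates and the Bombieri–Giusti lemma. Their estimates are local and uniform as $s\to2$. Choi [Ch] adapted the duality method of Kiselev and Nazarov [KN]. For $s\ge1$ his proof needs an additional cancellation condition on $K$.

The simplest previous route I know for general kernels is that of Liao [Li], which needs no logarithmic estimate. See also Cozzi [Co] for the elliptic case, and [APT, CN]. It starts from a separately proved $L^\infty$ bound. It then uses De Giorgi iteration, propagation and shrinking of level sets, and an induction over scales with control of the tails.

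### What is new

The contribution is the proof of Theorem 1, which is entirely contained in Section 2. It needs none of the steps just listed. Its tools are an algebraic identity, the Cauchy–Schwarz inequality and a scalar ODE.

We zoom in on a point at a constant logarithmic rate. We measure the part of the solution above a level $b$ by an energy $E$ with a polynomially decaying weight. Outside the unit ball, the zoom itself makes $E$ decay. Inside the ball, diffusion does so, up to an error that can be cancelled exactly by moving $b$. The quantity $b+A\sqrt E$, with $A$ large, then serves as a substitute for the supremum. Adding the same quantity for $-w$ gives a substitute for the oscillation, and this decays exponentially.

Several ingredients have precedents.

- The interaction between positive and negative parts, $I_3$ below, is the "good term" of [CCV].
- Time-dependent levels were used by Kassmann and Weidner [KW] to absorb tails, and by Ouyang and Silvestre [OS] to prove upper bounds.
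- Tilli [Ti] replaced De Giorgi's iteration by a differential inequality for second-order elliptic equations.
- Polynomial weights in self-similar variables are familiar from Gallay and Wayne [GW].
- Combining decay at infinity and mixing on a ball in one functional is in the spirit of [HM] and [KN].

To my knowledge, the equation (7) for the level and the resulting Lyapunov functional are new.

Section 3 deduces Theorem 2 by difference quotients, as in [CCV]. When $s\ge1+\alpha$, the bound $\nabla\theta\in C^\alpha$ obtained there does not by itself make the integral in (3) converge at every point. The appendix supplies this additional detail by a standard freezing argument.

## 2. Proof of Theorem 1

In this section $C$ denotes constants depending only on $N,s,\lambda,\Lambda$.

### 2.1. The weight

Let $B$ be the unit ball and let $\langle x\rangle=\max(1,|x|)$. Put

$$
\rho(x)=|B|^{-1}\langle x\rangle^{-N-s},\qquad \eta=\sqrt\rho,\qquad d\mu=\rho\,dx,\qquad m=1+N/s .
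$$

Then $\mu(B)=1$, $\mu(\mathbb R^N)=m$, and almost everywhere

$$
\tfrac1s\,(N\rho+x\cdot\nabla\rho)=(m\mathbf 1_B-1)\,\rho.\tag{4}
$$

There is also a constant $C_0=C_0(N,s)$ such that

$$
\int(\delta\eta)^2\,|x-y|^{-N-s}\,dy\le C_0\,\rho(x).\tag{5}
$$

Indeed, where $|y-x|\le\langle x\rangle/2$, the mean value inequality gives $(\delta\eta)^2\le C_{N,s}\,\rho(x)\langle x\rangle^{-2}|x-y|^2$. This region contributes at most $C_{N,s}\,\rho(x)\langle x\rangle^{-s}$. Elsewhere use $(\delta\eta)^2\le\rho(x)+\rho(y)$, which contributes at most $C_{N,s}\,\rho(x)\langle x\rangle^{-s}+m(\langle x\rangle/2)^{-N-s}$.

Replacing $w(t,x)$ by $w(\varepsilon t,x)$ multiplies $\lambda$ and $\Lambda$ by $\varepsilon$, and affects the conclusion of Theorem 1 only through $C$. So we may assume that

$$
C_0\Lambda\le\tfrac12 .
$$

Now fix the following constants, in this order:

- $a\in(0,1]$ with $2^{1-N}|B|\lambda a^{-s}\ge m$, and $P=|B|\lambda a^{-N-s}$;
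- $A=\max(2,\,8P\sqrt m)$;
- $R\ge1$ with $\mu(\mathbb R^N\setminus B_R)\le(2A)^{-2}$, and $q=|B|\lambda(2R)^{-N-s}$;
- $\kappa=\min(1/8,\,q/2)$ and $\alpha=s\kappa$.

### 2.2. The energy estimate

For $W\in H$ and a level $b\in\mathbb R$, write $v=(W-b)_+$, $n=(b-W)_+$, and

$$
E=\int v^2\,d\mu,\qquad M=\int v\,d\mu,\qquad G=\int_Bn\,d\mu .
$$

**Lemma 3.** *Let $k(x,y)$ be symmetric and satisfy (1) with $3$ replaced by $2R$. Then*

$$
2\mathcal E_k(W,v\rho)\ \ge\ m\int_Bv^2\,d\mu-\frac E2-2PM^2+2qG\Big(M-\frac{\sqrt E}{2A}\Big).
$$

*Proof.* Since $W-b=v-n$ and $vn=0$, we have the identity

$$
\delta W\,\delta(v\rho)=\big(\delta(v\eta)\big)^2-v(x)v(y)(\delta\eta)^2+\big[(v\rho)(x)\,n(y)+(v\rho)(y)\,n(x)\big].
$$

Integrating against $k$ gives $2\mathcal E_k(W,v\rho)=I_1-I_2+I_3$, where all three integrands are nonnegative.

In $I_1$, keep only the pairs $x,y\in B$ with $|x-y|<a$. For these, $\eta^2=|B|^{-1}$ and $k\ge\lambda a^{-N-s}$. For $x\in B$, the set $B\cap B_a(x)$ contains a ball of radius $a/2$. Expanding $(\delta v)^2$ therefore gives

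$$
I_1\ge\frac{\lambda a^{-N-s}}{|B|}\left[2|B|\Big(\frac a2\Big)^N\int_Bv^2\,dx-2\Big(\int_Bv\,dx\Big)^2\right]\ge m\int_Bv^2\,d\mu-2PM^2 .
$$

In $I_2$, use $v(x)v(y)\le\frac12(v(x)^2+v(y)^2)$, symmetry and (5). This gives $I_2\le C_0\Lambda E\le E/2$.

The two terms in $I_3$ have equal integrals. In the first, keep only $x\in B_R$ and $y\in B$, where $k\ge\lambda(2R)^{-N-s}$. Then

$$
I_3\ge2qG\int_{B_R}v\,d\mu\ge2qG\Big(M-\frac{\sqrt E}{2A}\Big),
$$

by Cauchy–Schwarz on $\mathbb R^N\setminus B_R$. ∎

### 2.3. The moving level

Put $r_0=L/R$. By linearity we may assume $r_0^{-N/2}\|w(0)\|_2=1$. Fix $t_0>t_*$ and $x_0\in\mathbb R^N$. For $\tau\ge0$ set

$$
r=r_0e^{-\tau/s},\qquad t=t_0-r^s,\qquad W(\tau,x)=w(t,x_0+rx).
$$

Then $t>0$ and $dt/d\tau=r^s$. Since $r\le1/R$, Lemma 3 applies to the kernel

$$
k(\tau,x,y)=r^{N+s}K(t,x_0+rx,x_0+ry).
$$

Primes denote derivatives in $\tau$. For any $C^1$ level $b(\tau)$, the energy $E$ is locally absolutely continuous, and almost everywhere

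$$
E'=-E+m\int_Bv^2\,d\mu-2b'M-2\mathcal E_k(W,v\rho).\tag{6}
$$

To see this, write $E=\int(w(t,x)-b)_+^2\,\rho_r(x)\,dx$ with $\rho_r(x)=r^{-N}\rho((x-x_0)/r)$. Differentiating $\rho_r$ gives the first two terms, by (4). Differentiating $b$ gives the third. Differentiating $w$ gives $2r^s\langle\partial_tw,(w-b)_+\rho_r\rangle$, which is the fourth term by the equation.

This chain rule is justified by mollifying $w$ in time. On a compact interval $I\subset(0,\infty)$, the mollifications satisfy $w_\varepsilon\to w$ in $C(I;L^2)\cap L^2(I;H)$ and $\partial_tw_\varepsilon\to\partial_tw$ in $L^2(I;H^*)$. The functions $(w_\varepsilon-b)_+\rho_r$ are bounded in $L^2(I;H)$, because $\rho_r$ is bounded, Lipschitz and in $H^1$. They converge in $L^2(I;L^2)$, hence weakly in $L^2(I;H)$. So the integrated chain rule passes to the limit.

By (6) and Lemma 3,

$$
E'\le-\frac E2+\frac qA\,G\sqrt E+2M\,\big(PM-qG-b'\big).
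$$

**We choose the level so that the last term vanishes:**

$$
b'=PM-qG=P\int(W-b)_+\,d\mu-q\int_B(b-W)_+\,d\mu,\qquad b(0)=0.\tag{7}
$$

The right side is continuous in $\tau$ and uniformly Lipschitz in $b$. Hence (7) has a $C^1$ solution on $[0,\infty)$.

Let $Y=(E+e^{-\tau/2})^{1/2}$, where the extra term only serves to keep $Y$ positive. Then $2YY'\le-\frac12Y^2+\frac qAGY$. Also $PM\le P\sqrt m\,Y\le AY/8$. Thus

$$
AY'\le-\tfrac14AY+\tfrac q2G,\qquad b'\le\tfrac18AY-qG.
$$

Adding these gives

$$
(b+AY)'\le-\kappa\,(AY+G).\tag{8}
$$

### 2.4. The Lyapunov functional

We have $b-\int_BW\,d\mu=G-\int_Bv\,d\mu$ and $0\le\int_Bv\,d\mu\le Y\le AY/2$. Therefore

$$
\tfrac12(AY+G)\ \le\ b+AY-\int_BW\,d\mu\ \le\ AY+G.\tag{9}
$$

Apply the same construction to $-w$, obtaining $\tilde b,\tilde Y,\tilde G$. Set

$$
\Phi=(b+AY)+(\tilde b+A\tilde Y),\qquad D=(AY+G)+(A\tilde Y+\tilde G).
$$

When we add the two versions of (9), the averages of $W$ and $-W$ cancel, so $D/2\le\Phi\le D$. Adding the two versions of (8) now gives

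$$
\boxed{\ \Phi'\le-\kappa D\le-\kappa\Phi.\ }
$$

At $\tau=0$ both levels vanish, and $\|W(0)\|_2\le r_0^{-N/2}\|w(0)\|_2=1$. Hence $\Phi(0)\le C$, and so $D\le2\Phi\le Ce^{-\kappa\tau}$.

By (7), $|b'|\le CD$. Thus $b(\tau)$ converges to a limit $\ell=\ell(t_0,x_0)$, with $|\ell|\le C$ and $|b-\ell|\le Ce^{-\kappa\tau}$. Moreover $\int_B|W-b|\,d\mu\le Y+G\le D$. Since $e^{-\kappa\tau}=(r/r_0)^\alpha$, we have proved

$$
\frac1{|B_r|}\int_{B_r(x_0)}\big|w(t_0-r^s,x)-\ell(t_0,x_0)\big|\,dx\le C\Big(\frac r{r_0}\Big)^\alpha\qquad(0<r\le r_0).\tag{10}
$$

### 2.5. Conclusion

By (10), the average of $w(t_0-r^s,\cdot)$ over $B_r(x_0)$ tends to $\ell(t_0,x_0)$ as $r\to0$, for every $x_0$. As functions of $x_0$, these averages also tend to $w(t_0,\cdot)$ in $L^2$, because $w\in C([0,\infty);L^2)$. So $\ell$ is a representative of $w$, and $|\ell|\le C$.

Take distinct points $(t_1,x_1)$ and $(t_2,x_2)$ with $t_*<t_1\le t_2$. Put $d=|x_1-x_2|+(t_2-t_1)^{1/s}$. We claim that

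$$
|\ell(t_1,x_1)-\ell(t_2,x_2)|\le C(d/r_0)^\alpha .
$$

If $2^{1+1/s}d>r_0$, this follows from $|\ell|\le C$. Otherwise let $r_1=2d$, and define $t$ and $r_2$ by $t=t_1-r_1^s=t_2-r_2^s$. Then $2d\le r_i\le2^{1+1/s}d\le r_0$, and both balls $B_{r_i}(x_i)$ contain $B_d(x_1)$. By (10),

$$
|\ell(t_1,x_1)-\ell(t_2,x_2)|\le\sum_{i=1}^2\frac1{|B_d|}\int_{B_d(x_1)}|w(t,x)-\ell(t_i,x_i)|\,dx\le C\Big(\frac d{r_0}\Big)^\alpha .
$$

Undoing the normalization proves Theorem 1. ∎

## 3. Proof of Theorem 2

**Existence.** We use the basic theorem on convex gradient flows [Br, Chapter III]. Let $V:L^2\to[0,\infty]$ be convex and lower semicontinuous, with $V(\theta_0)<\infty$. Then there is $\theta\in C([0,\infty);L^2)$ with $\theta(0)=\theta_0$, $V(\theta(t))\le V(\theta_0)$, and $-\partial_t\theta\in\partial V(\theta)$ for almost every $t$. It is Lipschitz from $[t_*,\infty)$ to $L^2$ for each $t_*>0$.

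Take $V(f)=\frac12\iint\phi(\delta f)J(y-x)\,dx\,dy$. This is convex, and lower semicontinuous by Fatou's lemma. Since $\phi(z)$ is comparable to $z^2$, the quantity $V(f)+\|f\|_2^2$ is comparable to $\|f\|_H^2$. So $V(\theta_0)<\infty$, and $\theta$ is locally bounded in time with values in $H$. Differentiating $V$ in a direction $\zeta\in H$ gives

$$
\int\partial_t\theta\,\zeta\,dx=-\frac12\iint\phi'(\delta\theta)\,\delta\zeta\;J(y-x)\,dx\,dy.\tag{11}
$$

**Regularity.** If $\theta_1$ and $\theta_2$ are two such solutions of (11), their difference is a weak solution of (2) with

$$
K(t,x,y)=J(y-x)\int_0^1\phi''\big(\sigma\,\delta\theta_1+(1-\sigma)\,\delta\theta_2\big)\,d\sigma.\tag{12}
$$

This kernel is symmetric because $\phi''$ and $J$ are even. It satisfies (1) with constants independent of $\theta_1$ and $\theta_2$.

The zero function and the translates of $\theta$ solve (11). So, for $h>0$ and $|e|=1$, Theorem 1 applies to each of

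$$
\theta,\qquad\frac{\theta(t,x+he)-\theta(t,x)}h,\qquad\frac{\theta(t+h,x)-\theta(t,x)}h .
$$

At time $0$, the second function has $L^2$ norm at most $\|\nabla\theta_0\|_2$. We start the third at time $t_*/2$, where its $L^2$ norm is bounded independently of $h$. Let $h\to0$ and use the Arzelà–Ascoli theorem. We find that $\theta$, $\nabla\theta$ and $\partial_t\theta$ are bounded and Hölder continuous on $(t_*,\infty)\times\mathbb R^N$.

**The equation holds at every point.** For $t>t_*$, the gradient $\nabla\theta(t,\cdot)$ is uniformly bounded in $C^\gamma$ for some $\gamma>s-1$. If $s\le1$, take $\gamma=\alpha$. If $s>1$, Lemma 4 in the appendix gives $\gamma=s/2$.

Since $J$ is even and $\phi'$ is odd, the integral in (3) over $|y-x|>\varepsilon$ equals

$$
F_\varepsilon(t,x)=\frac12\int_{|z|>\varepsilon}\Big[\phi'\big(\theta(t,x+z)-\theta(t,x)\big)-\phi'\big(\theta(t,x)-\theta(t,x-z)\big)\Big]J(z)\,dz .
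$$

The bracket is $O(\min(1,|z|^{1+\gamma}))$, and $1+\gamma>s$. So the continuous functions $F_\varepsilon$ converge uniformly on $(t_*,\infty)\times\mathbb R^N$.

For $\zeta\in C_c^\infty$, symmetry shows that $\int F_\varepsilon\zeta\,dx$ is the right side of (11) restricted to $|x-y|>\varepsilon$. Hence $\lim F_\varepsilon=\partial_t\theta$ almost everywhere, and everywhere by continuity. ∎

## 4. Remark on the dependence on $s$

The statement of [CCV, Theorem 2.2] does not list the fixed order $s$ among the parameters. The constants in its proof do depend on $s$: see Lemmas 3.1 and 4.1 there, and the discussion in [FK, Section 1]. Like that proof, ours is not uniform as $s\to2$.

Some dependence on $s$ is unavoidable. Take $K=\mathbf 1_{\{|x-y|\le3\}}|x-y|^{-N-s}$, whose symbol is

$$
S_s(\xi)=\int_{|z|\le3}(1-\cos z\cdot\xi)\,|z|^{-N-s}\,dz .
$$

The solution operator at time $t$ has $L^2\to L^\infty$ norm $c_N\|e^{-tS_s}\|_2$. As $s\to0$, we have $S_s(\xi)\to S_0(\xi)\le C\log(2+|\xi|)$. By Fatou's lemma, this norm tends to infinity for each sufficiently small $t>0$.

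## Appendix. Convergence of the integral in (3) when $s>1$

Write $[\,\cdot\,]_\gamma$ for the $C^\gamma$ seminorm in $x$.

**Lemma 4.** *Let $1<s<2$, and let $\theta$ be the solution of (11) constructed above. Then $\sup_{t\ge2t_*}[\nabla\theta(t)]_{s/2}<\infty$ for every $t_*>0$.*

*Proof.* Work in $t\ge t_*$, where we already know that $\theta$ is bounded and Lipschitz. Let $w=(\theta(t,x+he)-\theta(t,x))/h$, and let $K$ be its kernel (12). Constants below may depend on $\theta$ and $t_*$, but not on $h$ or $e$. In particular $|w|\le C$.

Define $J_0(z)=\phi''(0)J(z)$ for $|z|\le1$, and $J_0(z)=|z|^{-N-s}$ otherwise. Since $|\delta\theta|\le C|x-y|$ and $\phi''$ is continuous,

$$
|K(t,x,y)-J_0(y-x)|\le\omega(|x-y|)\,|x-y|^{-N-s},
$$

where $\omega$ is bounded, nondecreasing and independent of $h,e$, with $\omega(0+)=0$.

Let $p_\sigma$ be the heat kernel of $J_0$, so that

$$
\hat p_\sigma(\xi)=\exp\Big(-\sigma\int(1-\cos z\cdot\xi)J_0(z)\,dz\Big).
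$$

We have $J_0\ge c|z|^{-N-s}$. By the Lévy–Khintchine formula, $p_\sigma$ is the convolution of a probability measure with the heat kernel of $(-\Delta)^{s/2}$ at time $c'\sigma$. The latter is a smooth, radially decreasing probability density, so its gradient is integrable. Scaling and the identity $p_\sigma=p_{\sigma/2}*p_{\sigma/2}$ give $\|\nabla^jp_\sigma\|_1\le C\sigma^{-j/s}$ for $j=0,1,2$.

Fix $x,x'$. Put $\psi_\sigma=p_\sigma(\cdot-x)-p_\sigma(\cdot-x')$ and $\beta_\sigma=\min(1,|x-x'|\sigma^{-1/s})$. The preceding bounds give

$$
\|\psi_\sigma\|_1\le C\beta_\sigma,\qquad\|\psi_\sigma(\cdot+z)-\psi_\sigma\|_1\le C\beta_\sigma\min(1,|z|\sigma^{-1/s}).\tag{13}
$$

Let $t_1\ge t_*$ and $0<T\le\min(1,t_*)$. On $[t_1,t_1+T]$ set $u=(t-t_1)w$ and $X=\sup_t[u(t)]_{s/2}$. For fixed $h$, the function $w$ is bounded and Lipschitz, so $X<\infty$. Differentiating $\int u(t-\sigma)\psi_\sigma$ in $\sigma$ gives Duhamel's formula

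$$
u(t,x)-u(t,x')=\int_0^{t-t_1}\Big(\int w\,\psi_\sigma-\mathcal E_{K-J_0}(u,\psi_\sigma)\Big)\,d\sigma,
$$

where $w$, $u$ and $K$ are evaluated at time $t-\sigma$.

Use (13) and substitute $z\mapsto\sigma^{1/s}z$. Since $\sigma\le T\le1$, the integrand is bounded in absolute value by $C\beta_\sigma\sigma^{-1/2}(1+\varepsilon(T)X)$, where

$$
\varepsilon(T)=\int\omega(T^{1/s}|z|)\min(1,|z|)\,|z|^{-N-s/2}\,dz .
$$

By dominated convergence, $\varepsilon(T)\to0$ as $T\to0$. Since $s<2$, we have $\int_0^\infty\beta_\sigma\sigma^{-1/2}\,d\sigma=C|x-x'|^{s/2}$. Therefore

$$
X\le C+C\varepsilon(T)X,
$$

with $C$ independent of $t_1$ and $T$. Fix $T$ so that $C\varepsilon(T)\le\frac12$. Then $[w(t_1+T)]_{s/2}\le2C/T$ for every $t_1\ge t_*$. Letting $h\to0$ proves the lemma. ∎
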